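\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bix}{\rule{0.6em}{0.6em}\medskip}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dA}{\mathfrak{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\vk}{{\vec{k}}}
\newcommand{\vn}{{\vec{n}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\vy}{{\vec{y}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newtheorem{prop}{Proposition}[section]
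\newtheorem{lem}[prop]{Lemma}

\title{On the Optimal Localisation of Sectors\\ in Front of Infravacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Coulomb-like sectors of the free massless scalar field in 3 space
dimensions are known to be localisable in upright spacelike cones in front
of infravacua of the Kraus-Polley-Reents type. We show that these
backgrounds never yield localisation in all spacelike cones, and we
construct infravacua which do. In front of the new backgrounds the sectors
remain distinct and are localised even in tubes of arbitrary spacelike
direction whose width tends to infinity at any prescribed rate, however
slow. Among pure quasifree states of finite energy this is optimal: constant
width can be attained for a compact set of upright directions if and only if
this set has capacity zero.
\end{abstract}

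\section{Introduction}
The theory of superselection sectors requires that a charged representation
agree with a reference representation in the causal complement of a
sufficiently small region. This region is a double cone in the work of
Doplicher, Haag and Roberts \cite{DHR}, and an arbitrary spacelike cone in
that of Buchholz and Fredenhagen \cite{BF82} (the BF criterion). Charges
with a Coulomb tail violate both criteria if the reference is the vacuum.
Buchholz \cite{Bu82} therefore suggested taking as reference a background of
infrared radiation, such as those of Kraus, Polley and Reents \cite{KPR}.

Kunhardt \cite{Ku98} tested this proposal on the sectors of the free
massless scalar field introduced in \cite{BDMRS}. He found ``KPR-like''
states in front of which these sectors remain distinct and become
localisable in every {\em upright} spacelike cone, that is, in every cone
based on a hyperplane of constant time. He left the full BF criterion open
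and suspected that it fails for his states. The restriction to upright cones
persists in \cite{Ku01}, and we know of no later improvement. Infravacua of
KPR type have since been used to absorb soft photon clouds \cite{CD}, and
their local normality has been proved anew in \cite{BD}. Buchholz and
Roberts \cite{BR} work with a Lorentz invariant family of localisation
regions, but they keep only the observables in a forward light cone.

The present paper contains three results. First, we confirm Kunhardt's
suspicion: no KPR-like state yields the full BF criterion (Section~2).
Second, and this is our main result, we construct infravacua which keep the
sectors apart and localise them in all spacelike cones. They do so even in
all tubes around spacelike half-lines whose width grows at a prescribed,
arbitrarily slow rate. For any given countable set of directions, the width
can in addition be taken constant and arbitrarily small (Sections~3 and~4).
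Third, no pure quasifree background of finite energy allows constant width
in all directions. The compact sets of upright directions for which it can
be attained are exactly those of capacity zero (Section~5).

As in \cite{KPR,Ku98}, we squeeze finitely many modes in each of a sequence
of momentum shells, but the localisation comes about differently. The states
of \cite{Ku98} leave the spherically symmetric modes untouched and hide an
angular rearrangement of the Coulomb tail. For the BF criterion we excite
spherically symmetric modes only. The idea is that a classical wave of
wavelength $R$ and energy $\delta^2$ can have amplitude $\delta R^{-1/2}$
throughout a ball of radius $R$, whereas the field averaged over a tube of
length $R$ and width $b$ has vacuum fluctuations of order $(Rb)^{-1/2}$. If
$b\gg\delta^{-2}$, the amplitude of the wave can thus be read off in any
such tube. We correlate this amplitude with the generator of a piece of the
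Coulomb tail. That piece can then be created, up to a small error, by an
operator in the tube.

It remains to fix the notation, which is essentially that of
\cite{BDMRS,Ku98}. Let $\cK:=L^2(\R^3,d^3k)$, $\omega:=|\vk|$,
$kx:=\omega t-\vk\vx$ and $(Jf)(\vk):=\overline{f(-\vk)}$. We write
$\langle u,f\rangle:=\int d^3k\,\bar u f$ whenever the integral converges
absolutely. The Fock space $\cH$ over $\cK$ carries the vacuum $\Omega$, the
translations $U(x)$ with Hamiltonian $H$, and the Weyl operators, with
$W(u)W(f)=e^{-\frac i2\im\langle u,f\rangle}W(u+f)$. For an open region
$\cR\subset\R^{1+3}$, the real linear space $\cL(\cR)$ consists of the
vectors
$$ f_F(\vk):=\omega^{-\frac12}\int d^4x\,F(x)\,e^{ikx},\qquad
   F\in\cD_\R(\cR). $$
To a double cone $\cO$ belongs the algebra
$\dA(\cO):=\{W(f)\,|\,f\in\cL(\cO)\}''$, and $\dA(\cR)$ is the C$^*$-algebra
generated by all $\dA(\cO)$, $\cO\subset\cR$. For $\cR=\R^{1+3}$ we write
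$\cL$ and $\dA$. By $\cR'$ we mean the interior of the causal complement of
$\cR$. In terms of the unitary Fourier transform, $\cL$ is the set of all
$$ [h,g]:=\omega^{-\frac12}\hat h+i\omega^{\frac12}\hat g,\qquad
   h,g\in\cD_\R(\R^3). $$
For $f=[h,g]$, the solution
$$ \phi_f(x):=\im\int d^3k\,\omega^{-\frac12}f(\vk)\,e^{-ikx} $$
of the wave equation has the Cauchy data $(2\pi)^{3/2}(g,-h)$. An element
$f\in\cL$ lies in $\cL(\cR)$ if the Cauchy data of $\phi_f$ on some
spacelike hyperplane are supported in $\cR$. We will need the norms
$$ \|f\|_\alpha^2:=\int d^3k\,(1+\omega^{-\alpha})\,|f|^2,\qquad
   \alpha=\tfrac12,\,1, $$
and the space $\cK_1:=\{f\,|\,\|f\|_1<\infty\}$, in which $\cL$ is dense.

The charges are given by the functions
$$ \gamma=\omega^{-\frac12}\hat\sigma+i\omega^{-\frac32}\hat\rho,\qquad
   \sigma,\rho\in\cD_\R(\R^3), $$
which form a group $\cL_\Gamma$. They act on $\dA$ as locally normal
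automorphisms by
$$ \gamma(W(f)):=e^{il_\gamma(f)}W(f),\qquad
   l_\gamma(f):=-\im\langle\gamma,f\rangle . $$
In front of the vacuum, their sectors are labelled by
$q_\gamma:=\hat\rho(0)\in\R$. Since $\omega^{1/2}\gamma\in\cK$, the form
$l_\gamma$ is continuous on $\cK_1$.

By a {\em background} we mean a pure quasifree state of finite energy, in
the following sense. It is given by a real linear operator $T:\cL\to\cK$
which has dense range and is symplectic, i.e., preserves
$\im\langle\cdot,\cdot\rangle$. We require that $\pi_T(W(f)):=W(Tf)$ extend
to a locally normal (and necessarily irreducible) representation of $\dA$,
and that there be functions $z_i$, $i\in\N$, with
\begin{equation}\label{fe}
 \|Tf\|^2\le2\|f\|^2+\sum_i|\langle z_i,f\rangle|^2,\qquad
 \sum_i\|\omega^{\frac12}z_i\|^2<\infty .
\end{equation}
The one-particle density $\varrho$ of the state
$\omega_T:=\langle\Omega,\pi_T(\cdot)\Omega\rangle$ satisfies
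\begin{equation}\label{dens}
 \|Tf\|^2+\|T(if)\|^2=2\|f\|^2+4\langle f,\varrho f\rangle ,
\end{equation}
so (\ref{fe}) holds whenever the mean energy
$\tr(\omega^{1/2}\varrho\,\omega^{1/2})$ is finite. By (\ref{fe}), $T$
extends to a bounded symplectic operator $\cK_1\to\cK$. We call $\gamma$
{\em localisable in $\cS$} in front of $T$ if
$$ \pi_T\circ\gamma|_{\dA(\cS')}\cong\pi_T|_{\dA(\cS')} . $$
This property passes from $\cS$ to any larger region.

\section{Failure of the BF criterion in front of KPR-like states}
The KPR-like operators of \cite[Section~3]{Ku98} have the form
$$ T=1+\sum_iQ_i\Big((b_i^{-1}-1)\tfrac{1+J}2+(b_i-1)\tfrac{1-J}2\Big). $$
Here $0<b_i<1$, the $Q_i$ are mutually orthogonal projections of finite rank
which commute with $J$ and annihilate the rotation invariant vectors, and
$\sum_ib_i^{-2}\tr(\omega Q_i)<\infty$. They define backgrounds in our
sense, cf.\ \cite[Prop.~3.4]{Ku98}. The only further property we use is that
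for $f\in\cK_1$
\begin{equation}\label{kpr}
 \|Tf\|\le\|f\|\quad\mbox{if $f+Jf$ is rotation invariant.}
\end{equation}
A {\em spacelike direction} is a vector $\nu=(v,\vn)$ with $|v|<1$ and
$\vn\in S^2$. It is called {\em upright} if $v=0$.

\begin{prop}\label{nogo}
For every spacelike direction $\nu$ which is not upright, there is a
spacelike cone $\cC\ni\nu$ with apex $0$ such that, for all KPR-like $T$ and
all $\gamma\in\cL_\Gamma$ with $q_\gamma\neq0$,
$$ \pi_T\circ\gamma|_{\dA(\cC')}\not\cong\pi_T|_{\dA(\cC')} . $$
\end{prop}

We start with a criterion which is familiar from the theory of coherent
states (cf.\ \cite{Roe}) and will be used throughout.

\begin{lem}\label{crit}
Let $T$ be a background, $\gamma\in\cL_\Gamma$ and $\cR$ an open region.
Then $\pi_T\circ\gamma\cong\pi_T$ on $\dA(\cR)$ iff there is a constant $C$
with $|l_\gamma(f)|\le C\|Tf\|$ for all $f\in\cL(\cR)$.
\end{lem}
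Proof: If the bound holds, there is $y\in\cK$ with
$l_\gamma(f)=-\im\langle y,Tf\rangle$ on $\cL(\cR)$. Then
$\Ad W(y)\circ\pi_T=\pi_T\circ\gamma$ on the corresponding Weyl operators
and, by local normality, on $\dA(\cR)$. Otherwise there are
$f_j\in\cL(\cR)$ with $Tf_j\to0$ and $l_\gamma(f_j)=\pi$. The operators
$W(f_j)$ then tend strongly to $\mathbf 1$ in $\pi_T$ and to $-\mathbf 1$ in
$\pi_T\circ\gamma$. \Bix

To apply it, we need a wave which avoids a tilted cone and measures the
charge, although its $J$-real part is spherically symmetric.

\begin{lem}\label{wave}
Let $\nu=(v,\vn)$ with $0<|v|<1$. There is a Schwartz function $f$,
vanishing to infinite order at $\vk=0$, such that
\begin{enumerate}
\item $f+Jf$ is rotation invariant and
      $\kappa:=\re\int d^3k\,\omega^{-3/2}f\neq0$;
\item $\phi_f$ vanishes on a dilation invariant open neighbourhood of $\nu$.
\end{enumerate}
\end{lem}
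Proof: Since $\phi_{Jf}(t,\vx)=-\phi_f(-t,\vx)$, we may assume $v>0$. Put
$c:=\vk\vn/\omega$. Let $\eta_\zeta\in C^\infty([-1,1])$ be entire in
$\zeta$, and let each of its $C^m$-norms grow at most exponentially in
$|\im\zeta|$ on vertical strips. Define
$$ f[\eta](\vk):=\omega^{-\frac52}\int_\R ds\,e^{\zeta^2}\omega^\zeta\,
   \eta_\zeta(c),\qquad\zeta=\tfrac12+is . $$
The contour can be shifted to any vertical line. Hence $f[\eta]$ and its
derivatives decrease faster than any power both for $\omega\to0$ and for
$\omega\to\infty$. We evaluate the associated wave at $x=(\tau r,r\vn)$,
where $r>0$ and $|\tau|<1$. Inserting a factor $e^{-\epsilon\omega}$,
integrating over $\omega$ and letting $\epsilon\to0$ by dominated
convergence, we get
\begin{align*}
 \phi_{f[\eta]}(x)=2\pi\im\int ds\,e^{\zeta^2}r^{-\zeta}\,\Gamma(\zeta)
 \Big(&e^{-\frac{i\pi\zeta}2}\int_{-1}^\tau dc\,
      \frac{\eta_\zeta(c)}{(\tau-c)^\zeta}\\
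     +\,&e^{\frac{i\pi\zeta}2}\int_\tau^1dc\,
      \frac{\eta_\zeta(c)}{(c-\tau)^\zeta}\Big).
\end{align*}
Taking the imaginary part amounts to replacing the integrand $A(\zeta)$ by
$\frac1{2i}\big(A(\zeta)-\overline{A(\bar\zeta)}\big)$.

The function $f_0:=f[1/\Gamma(\zeta)]$ is real and rotation invariant. A
shift to $\re\zeta=1$ and Fourier inversion in $\ln\omega$ give
$\int d^3k\,\omega^{-3/2}f_0=8\pi^2e$. Its wave is
$$ \phi_{f_0}(x)=-2\pi^2\int ds\,e^{\zeta^2}r^{-\zeta}y_\zeta(\tau), $$
where
$$ y_\zeta(\tau):=\frac{\sin(\pi\zeta/2)}\pi\;
   \frac{(1+\tau)^{1-\zeta}-(1-\tau)^{1-\zeta}}{1-\zeta} $$
is entire in $\zeta$. Next, let
$(I^\alpha\beta)(\tau):=\Gamma(\alpha)^{-1}\int_{-\infty}^\tau
dc\,(\tau-c)^{\alpha-1}\beta(c)$ be the Riemann-Liouville integral on smooth
functions vanishing for $c\le0$. By $I^\alpha\beta=I^{\alpha+m}\beta^{(m)}$
it extends to a group which is entire in $\alpha\in\C$. Choose
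$\chi\in\cD_\R(]0,1[)$ equal to $1$ on an open interval $\Delta\ni v$, and
put
$$ \beta_\zeta:=I^{\zeta-1}(\chi y_\zeta),\qquad
   f_1:=f[e^{-i\pi\zeta/2}\beta_\zeta]. $$
The growth condition holds by Stirling's formula. Since
$\overline{\beta_\zeta}=\beta_{\bar\zeta}$, the integral over $c>\tau$ does
not contribute to $\phi_{f_1}(x)$. With
$\Gamma(\zeta)\Gamma(1-\zeta)\sin\pi\zeta=\pi$, the other integral yields
$$ \phi_{f_1}(x)=-2\pi^2\int ds\,e^{\zeta^2}r^{-\zeta}
   (I^{1-\zeta}\beta_\zeta)(\tau)=\chi(\tau)\,\phi_{f_0}(x). $$
Now let $f:=f_0-f_1+Jf_1$. Then $f+Jf=2f_0$, which proves Part~1. As
$\chi(-\tau)=0$ for $\tau>0$, the wave $\phi_f$ vanishes on the plane sector
$X:=\{(\tau r,r\vn)\,|\,r>0,\ \tau\in\Delta\}$.

By the wave equation, all powers of the transverse Laplacian, applied to
$\phi_f$, vanish on $X$. Since $\phi_f$ is invariant under rotations about
$\vn$, it vanishes on $X$ to infinite order. We conclude with Asgeirsson's
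classical argument \cite[Ch.~VI]{CH}. For any smooth wave, the mean at time
$t$ over the sphere of radius $r$ around $\vx_0$ equals the mean over
$[t-r,t+r]\times\{\vx_0\}$. Let $(t_0,\vx_0)\in X$ and
$\psi(\vy):=\phi_f(t,\vx_0+\vy)$. If $|t-t_0|+r$ is small, it follows that
all derivatives of $\psi$ have mean zero on the sphere $|\vy|=r$. By
Leibniz' rule and Gauss' formula
$\int_{|\vy|=r}y_j\psi=r\int_{|\vy|<r}\partial_j\psi$, the functions
$y_j\psi$ inherit this property. By iteration, $\psi$ is orthogonal to all
polynomials on these spheres and vanishes there. Hence $\phi_f=0$ on every
double cone whose axis is a segment in $X$ parallel to the time axis. The
union of these double cones has the properties required in Part~2. \Bix

The remaining step is a dilation argument like those of
\cite{BDMRS,Ku98}.\\
Proof of Prop.~\ref{nogo}: Take $f$ from Lemma~\ref{wave} and a spacelike
hyperplane $\Sigma$ through $0$ and $\nu$. The Cauchy data of $\phi_f$ on
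$\Sigma$ are Schwartz functions which vanish on some open circular cone
$C_0\subset\Sigma$ with apex $0$ and axis $\nu$. Let $\cC$ be the spacelike
cone based on $C_0$. Translating the data by $-\epsilon\nu$ and cutting them
off at large distances, we approximate them in the Schwartz topology by data
with compact support in $\Sigma\setminus\overline{C_0}$. The norms
$\|\cdot\|_1$ of different Lorentz frames are equivalent, so $f$ lies in the
closure of $\cL(\cC')$ in $\cK_1$. The same is then true of
$f_\lambda(\vk):=\lambda^{3/2}f(\lambda\vk)$, $\lambda>0$.

Suppose that $\gamma$ is localisable in $\cC$. By Lemma~\ref{crit} and
(\ref{kpr}), $l_\gamma$ is bounded in the norm of $\cK$ on the real span of
the $f_\lambda$. As $f_\lambda\to0$ weakly for $\lambda\to\infty$, this
implies $l_\gamma(f_\lambda)\to0$. On the other hand, dominated convergence
gives
$$ l_\gamma(f_\lambda)=-\im\int d^3k\,\lambda^{-\frac32}\,
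   \overline{\gamma(\vk/\lambda)}\,f(\vk)\longrightarrow q_\gamma\kappa . $$
Hence $q_\gamma=0$. \Bix

\section{A new class of infravacua}
We now construct backgrounds in which two modes per momentum shell are
coupled. One of them is a piece of the Coulomb tail. The other is left free
at first and will be adapted to the localisation regions in Section~3.3.

\subsection{The symplectic operator}
The construction depends on the following data.
\begin{itemize}
\item Positive numbers $\epsilon_n$ with $\epsilon_1\le\frac18$ and
 $\epsilon_{n+1}\le\epsilon_n/2$. We denote by $P_n$ the projection onto the
 shell $\epsilon_{n+1}\le\omega<\epsilon_n$, and by $P_0$ that onto
 $\omega\ge\epsilon_1$. The restriction $\xi_n$ of the function
 $i\omega^{-3/2}$ to the $n$-th shell satisfies
\begin{equation}\label{xi}
 \|\xi_n\|^2=4\pi\ln\tfrac{\epsilon_n}{\epsilon_{n+1}}>1,\quad
 \|\omega^{\frac12}\xi_n\|\le4\epsilon_n^{\frac12},\quad
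 \|\omega^{\frac14}\xi_n\|\le6\epsilon_n^{\frac14}.
\end{equation}
\item Vectors $u_n\in P_n\cK$ with
\begin{equation}\label{u}
 \langle\xi_n,u_n\rangle=0,\qquad\|u_n\|\ge1,\qquad
 \|\omega^{\frac12}u_n\|\le5\epsilon_n^{\frac12}.
\end{equation}
\end{itemize}
Put $e_{n1}:=\xi_n/\|\xi_n\|$ and $e_{n2}:=u_n/\|u_n\|$, and let $Q_n$ from
now on be the projection onto their complex span. With
$\check u:=u/\|u\|^2$, define
\begin{align*}
 p_{n1}&:=\tfrac1n\check\xi_n,& p_{n2}&:=u_n+\check\xi_n,\\
 r_{n1}&:=n(\xi_n-\check u_n),& r_{n2}&:=\check u_n .
\end{align*}
One checks that $\langle p_{ni},r_{nj}\rangle=\delta_{ij}$, so these are
dual bases of the real span of $e_{n1}$ and $e_{n2}$. Therefore
$$ T_nf:=(1-Q_n)f+\sum_{j=1,2}\big(\re\langle p_{nj},f\rangle
         +i\im\langle r_{nj},f\rangle\big)\,e_{nj} $$
is an invertible symplectic operator on $\cK$. It satisfies
\begin{equation}\label{act}
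 T_n\xi_n=\tfrac1ne_{n1}+e_{n2},\qquad T_n(ip_{n2})=ie_{n2}.
\end{equation}
By (\ref{xi}) and (\ref{u}), every
$z\in Z_n:=\{p_{n1},p_{n2},r_{n1},r_{n2}\}$ obeys
$\|\omega^{1/2}z\|\le6n\epsilon_n^{1/2}$. Moreover,
$\|T_nP_nf\|^2\le\|P_nf\|^2+\sum_{z\in Z_n}|\langle z,f\rangle|^2$. The
orthogonal sum
$$ Tf:=P_0f+\sum_{n\ge1}T_nP_nf=\lim_{N\to\infty}T_1\cdots T_Nf $$
thus converges for $f\in\cK_1$ and defines a symplectic operator with the
property (\ref{fe}). Since $T\cK_1$ contains all $P_n\cK$, $n\ge0$, and
$\cL$ is dense in $\cK_1$, the space $T\cL$ is dense in $\cK$.

\subsection{Positive energy and distinctness of the sectors}
Following \cite{WK,Ku01}, we call an irreducible representation an {\em
infravacuum representation} if, for every $\epsilon>0$, one of its normal
states is a locally normal weak limit of normal states of the vacuum
representation with energy at most $\epsilon$. As in \cite{Ku98}, local
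normality will be derived from the phase space properties of the model. We
use the following result of Buchholz and Porrmann \cite{BP} (see also
\cite[Section~2]{Dy}): for each double cone $\cO$ and each $E<\infty$, the
restrictions to $\dA(\cO)$ of the normal states with spectral support of $H$
in $[0,E]$ form a norm precompact subset of $\dA(\cO)^*$.

\begin{prop}\label{infra}
The operator $T$ defines a background, and $\pi_T$ is a translation
covariant infravacuum representation with positive energy.
\end{prop}
Proof: By Chebyshev's inequality, the precompactness extends to any set of
vector states with bounded mean energy. If a sequence of such states
converges on the Weyl operators, it therefore converges in norm on each
$\dA(\cO)$, and its limit is a locally normal state on $\dA$.

By the Stone-von Neumann theorem there are unitaries $V_n$, acting on the
tensor factor of $\cH$ over $Q_n\cK$, with $V_nW(f)V_n^*=W(T_nf)$. By
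(\ref{dens}), the one-particle density of $V_n^*\Omega$ is at most
$\frac14\sum_{z\in Z_n}|z\rangle\langle z|$. The mean energy $E_n$ of this
vector thus satisfies $E_n\le36n^2\epsilon_n$, so that
$\sum_nE_n^{1/2}<\infty$. Put $\bV_N:=V_1\cdots V_N$. As the energy is
additive over the shells, $\bV_N^*\bV_M\Omega$ has mean energy
$\sum_{M<n\le N}E_n$ for $0\le M\le N$. In particular, the states given by
$\bV_N^*\Omega$ converge to a locally normal state $\omega_T$ with
$\omega_T(W(f))=e^{-\frac14\|Tf\|^2}$. Its GNS representation is the
required extension $\pi_T$.

Let $U_n(x)$ be the factor of $U(x)$ which belongs to the $n$-th shell, and
put $Y_n(x):=V_nU_n(x)V_n^*U_n(x)^*$. Then
$$ \bV_NU(x)\bV_N^*=Y_1(x)\cdots Y_N(x)\,U(x). $$
If a unit vector $\Psi$ contains no particles in the $n$-th shell, the
inequality $|e^{i\theta}-1|^2\le2|\theta|$ gives
$$ \|(Y_n(x)-1)U(x)\Psi\|^2=\|(U(x)-1)V_n^*\Omega\|^2
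   \le2(|t|+|\vx|)\,E_n . $$
The vectors with particles in only finitely many shells are dense. Hence
$\bV_NU(x)\bV_N^*$ converges strongly, locally uniformly in $x$. The limit
$U_T$ is a continuous unitary representation with spectrum in the closed
forward light cone. Since $\bV_NW(f)\bV_N^*\to W(Tf)$ strongly, $U_T$
implements the translations on the Weyl operators in $\pi_T$, and by local
normality on all of $\dA$. Let $H_T$ be its Hamiltonian.

Finally, let $\epsilon>0$. Choose $M$ with $\sum_{n>M}E_n\le\epsilon/4$ and
a continuous function $\varphi:\R\to[0,1]$ which equals $1$ on
$[0,\epsilon/2]$ and vanishes outside $[-\epsilon,\epsilon]$. The vectors
$\Psi_N:=\varphi(H)\bV_N^*\bV_M\Omega$ have energy at most $\epsilon$ and
satisfy $\|\Psi_N\|^2\ge\frac12$. By the convergence just established,
$\bV_N\Psi_N\to\varphi(H_T)\bV_M\Omega$. The states given by
$\Psi_N/\|\Psi_N\|$ therefore converge to a vector state of $\pi_T$ on the
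Weyl operators, and hence on $\dA$. \Bix

Although spherically symmetric modes are excited, the charge can still be
measured in front of $T$. To see this, put $\xi:=\sum_n\xi_n$ (pointwise)
and $l_\xi:=-\im\langle\xi,\cdot\rangle$. For $\gamma\in\cL_\Gamma$, the
function $\gamma^0:=\gamma-q_\gamma\xi$ is $O(\omega^{-1/2})$ at the origin
and thus lies in $\cK_1$. Consequently,
\begin{equation}\label{split}
 l_\gamma(f)=q_\gamma\,l_\xi(f)-\im\langle T\gamma^0,Tf\rangle,\qquad
 f\in\cK_1 .
\end{equation}

\begin{lem}\label{distinct}
For $\gamma_1,\gamma_2\in\cL_\Gamma$, one has
$\pi_T\circ\gamma_1\cong\pi_T\circ\gamma_2$ iff
$q_{\gamma_1}=q_{\gamma_2}$.
\end{lem}
Proof: Apply Lemma~\ref{crit} and (\ref{split}) to
$\gamma=\gamma_1-\gamma_2$. It remains to exclude a bound
$|l_\xi(f)|\le C\|Tf\|$ on $\cL$. Such a bound would extend to $\cK_1$. But
for $f=\sum_{n\le N}ip_{n2}$ we have $l_\xi(f)=-N$, whereas
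$\|Tf\|=N^{1/2}$ by (\ref{act}). \Bix

\subsection{Backgrounds adapted to a family of regions}
The following notion expresses that one wave of very small energy can be
detected, with very small vacuum fluctuations, in each region of a family.

\medskip
{\bf Definition}: A nonempty family $\cF$ of open regions is {\em soft} if
for every $\delta>0$ there are a vector $u\in\cK$, called a probe, and
vectors $f_\cS\in\cL(\cS)$, $\cS\in\cF$, such that
\begin{enumerate}
\item $u$ has compact support in $\{0<\omega<\delta\}$, and
      $\|\omega^{1/2}u\|\le\delta$;
\item $\re\langle u,f_\cS\rangle=1$ and $\|f_\cS\|_{1/2}\le\delta$ for all
      $\cS\in\cF$;
\item $M:=\sup_\cS\|\omega^{-1/2}f_\cS\|<\infty$.
\end{enumerate}

\begin{lem}\label{union}
The union of two soft families is soft.
\end{lem}
Proof: Choose data $u,f_\cS,M$ for the first family with parameter
$\delta/2$. Then choose data $\tilde u,\tilde f_\cS$ for the second with
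parameter $\frac12\min(\delta,M^{-1},\|u\|^{-1})$. Both
$|\langle\tilde u,f_\cS\rangle|$ and $|\langle u,\tilde f_\cS\rangle|$ are
at most $\frac12$. Hence $u+\tilde u$ is a probe for the union, once the
vectors $f_\cS$ and $\tilde f_\cS$ are rescaled by suitable factors in
$]0,2]$. \Bix

\begin{lem}\label{adapt}
Let $\cF$ be a countable union of soft families. The data $\epsilon_n,u_n$
can be chosen such that for every $\cS\in\cF$ there are $f_n\in\cL(\cS)$,
$n\in\N$, with
$$ \sum_n\|f_n\|<\infty\qquad\mbox{and}\qquad
   \sum_n\|Tf_n-e_{n2}\|<\infty . $$
If all probes can be taken rotation invariant, $T$ can be chosen to commute
with the rotations.
\end{lem}
Proof: By Lemma~\ref{union}, $\cF$ is the union of an increasing sequence of
soft families $\cF_n$. Start with $\epsilon_1=\frac18$. Given $\epsilon_n$,
choose data $u_n',f_{n,\cS},M_n$ for $\cF_n$ with $\delta=\epsilon_n$. Then
take $\epsilon_{n+1}\le\epsilon_n/2$ so small that $u_n'\in P_n\cK$ and
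\begin{equation}\label{choice}
 \|\xi_n\|\ge\|u_n'\|,\qquad\epsilon_{n+1}\sum_{j\le n}M_j\le2^{-n},\qquad
 \epsilon_{n+1}\|u_n'\|\le2^{-n}.
\end{equation}
Put $u_n:=u_n'-\langle\check\xi_n,u_n'\rangle\,\xi_n$. This vector is
orthogonal to $\xi_n$, and the coefficient of $\xi_n$ has modulus at most
$1$. By (\ref{xi}), we thus have
$\|\omega^{1/2}u_n\|\le5\epsilon_n^{1/2}$ and
\begin{equation}\label{corr}
 |\langle u_n-u_n',f\rangle|\le6\epsilon_n^{\frac14}\|f\|_{1/2}.
\end{equation}
In particular, $|\langle u_n,f_{n,\cS}\rangle|\ge1-6\epsilon_n\ge\frac14$
while $\|f_{n,\cS}\|\le\frac18$, so $\|u_n\|\ge1$. This establishes
(\ref{u}). If the $u_n'$ are rotation invariant, so are the $u_n$, and $T$
commutes with the rotations.

We claim that there is a constant $C$ with
\begin{equation}\label{main}
 \Big\|Tf-\sum_n\re\langle u_n',f\rangle\,e_{n2}\Big\|\le C\|f\|_{1/2},
 \qquad f\in\cK_1 .
\end{equation}
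The vector on the left is the sum of $(1-\sum_nQ_n)f$ and a combination of
the $e_{nj}$. The coefficients are made up of the scalar products of $f$
with $\check\xi_n/n$, $\check\xi_n$, $\check u_n$, $r_{n1}$ and $u_n-u_n'$.
The first three are bounded by $\|P_nf\|$. The fourth is bounded by
$7n\epsilon_n^{1/4}\|f\|_{1/2}$ according to (\ref{xi}), and the fifth is
estimated in (\ref{corr}). Summing the squares gives (\ref{main}).

Now fix $\cS\in\cF$. Put $f_j:=f_{j,\cS}$ if $\cS\in\cF_j$, and $f_j:=0$ for
the finitely many other $j$. Then $\sum_j\|f_j\|\le\sum_j\epsilon_j<\infty$,
and for $\cS\in\cF_j$ the estimate (\ref{main}) yields
$$ \|Tf_j-e_{j2}\|\le C\epsilon_j+\sum_{n\neq j}|\langle u_n',f_j\rangle| .$$
The right-hand side is summable over $j$, because (\ref{choice}) gives, for
each $n$,
$$ \sum_{j\neq n}|\langle u_n',f_j\rangle|
   \le\epsilon_n\sum_{j<n}M_j+\|u_n'\|\sum_{j>n}\epsilon_j\le2^{2-n}.
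   \qquad\mbox{\rule{0.6em}{0.6em}} $$

\section{Localisation of the sectors in funnels and strings}
Let $B(x,b)$ be the open Euclidean ball of radius $b$ around
$x\in\R^{1+3}$. Given a point $a$, a spacelike direction $\nu$ and a {\em
profile}, i.e., a nondecreasing function $w:[0,\infty[\,\to\,]0,\infty[$, we
define the tube
$$ \cS(a,\nu,w):=\bigcup_{s\ge0}B(a+s\nu,w(s)). $$
We call it a {\em funnel} if $w$ is unbounded and a {\em string} if $w$ is
constant. The {\em capacity} of a compact set $E\subset S^2$ is
$$ \capa E:=\inf\Big\{\int_{S^2}(\varphi^2+|\nabla\varphi|^2)\;\Big|\;
   \varphi\in C^\infty_\R(S^2),\ \varphi\ge1\mbox{ on }E\Big\}. $$
Its null sets are those of the logarithmic capacity; they include finite
sets and certain Cantor sets. Our main result is the following.

\begin{prop}\label{thm}
Let $w$ be an unbounded profile. Let $\cN$ be the union of countably many
spacelike directions and of countably many sets $\{0\}\times E$ with
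$E\subset S^2$ compact and $\capa E=0$. Then there is a background $T$ with
the following properties.
\begin{enumerate}
\item $\pi_T$ is an irreducible, locally normal infravacuum representation
 with positive energy. If $\cN$ is empty, $\omega_T$ is rotation invariant.
\item $\pi_T\circ\gamma_1\cong\pi_T\circ\gamma_2$ iff
 $q_{\gamma_1}=q_{\gamma_2}$.
\item Let $\cS$ be any spacelike cone, any funnel with profile $w$, or any
 string (of arbitrary width) with direction in $\cN$. Then, for all
 $\gamma\in\cL_\Gamma$,
 $$ \pi_T\circ\gamma|_{\dA(\cS')}\cong\pi_T|_{\dA(\cS')} . $$
\item More precisely, $\pi_T\circ\gamma\cong\pi_T\circ\gamma_\cS$ with a net
 automorphism $\gamma_\cS$ which acts trivially on $\dA(\cS')$. For two such
 regions, $\pi_T\circ\gamma_{\cS_1}$ and $\pi_T\circ\gamma_{\cS_2}$ are
 intertwined by a unitary in $\pi_T(\dA(\cS_1\cup\cS_2))''$.
\end{enumerate}
\end{prop}

In view of Section~3, the task is to exhibit soft families of tubes. We
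first estimate the vacuum fluctuations along a segment. Fix a nonnegative
$\chi\in\cD_\R(B(0,1))$ with integral $1$, and put, for $R,b>0$,
\begin{equation}\label{F}
 F(x):=\frac1R\int_R^{2R}ds\;b^{-4}\chi\Big(\frac{x-a-s\nu}b\Big).
\end{equation}
This is a smooth probability density, and $f_F\in\cL(\cS(a,\nu,w))$ if
$b\le w(R)$.

\begin{lem}\label{noise}
With a constant $C$ depending only on $\chi$, one has
$$ \|f_F\|_{1/2}^2\le\frac CR\,\big(b^{-1}+b^{-\frac12}\big),\qquad
   \|\omega^{-\frac12}f_F\|^2\le\frac Cb . $$
\end{lem}
Proof: We have
$|f_F(\vk)|\le C\omega^{-1/2}(1+b\omega)^{-2}|\beta(R\,k\nu)|$ with
$\beta(\tau):=\int_1^2ds\,e^{i\tau s}$. The second bound follows from
$|\beta|\le1$. For the first, note that $k\nu=\omega(v-c)$ with
$c=\vk\vn/\omega$. By Plancherel's theorem, the angular integral satisfies
$$ 2\pi\int_{-1}^1dc\,|\beta(R\omega(v-c))|^2\le\frac{4\pi^2}{R\omega}. $$
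Hence $\|f_F\|_{1/2}^2\le
\frac CR\int_0^\infty d\omega\,(1+\omega^{-1/2})(1+b\omega)^{-4}$, which
gives the assertion. \Bix

Next we construct the probes at unit scale. We say that $u\in\cK$ {\em
covers} a compact set $K\subset\R^{1+3}$ if $u$ has compact support in
$\R^3\setminus\{0\}$ and $\phi_{iu}(s\nu)>1$ for all $\nu\in K$ and
$s\in[1,2]$. The relevance of $\phi_{iu}$ lies in the identity
\begin{equation}\label{pair}
 \re\langle u,f_F\rangle=\int d^4x\,F(x)\,\phi_{iu}(x).
\end{equation}

\begin{lem}\label{cover}\quad
\begin{enumerate}
\item The set $[-1,1]\times S^2$ is covered by a rotation invariant vector.
\item Let $K$ consist of one spacelike direction, or let $K=\{0\}\times E$
 with $E$ compact and $\capa E=0$. Then $K$ is covered by vectors $u$ with
 arbitrarily small $\|\omega^{1/2}u\|$.
\end{enumerate}
\end{lem}
Proof: For a compact set $G\subset\R^3\setminus\{0\}$ with
$m:=\int_Gd^3k\,\omega^{-2}>0$, let $u$ equal $2m^{-1}\omega^{-3/2}$ on $G$
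and $0$ elsewhere. Then $\|\omega^{1/2}u\|^2=4/m$. If $|k\nu|\le\frac12$ on
$G$, then $\phi_{iu}(s\nu)\ge2\cos1>1$ for $s\in[1,2]$. Part~1 follows with
$G=\{\frac18\le\omega\le\frac14\}$. For a single direction $\nu=(v,\vn)$,
put $L_0:=(1-|v|)^{-1}$ and
$G:=\{L_0\le\omega\le L,\ |k\nu|\le\frac12\}$. Then $m=2\pi\ln(L/L_0)$,
which tends to infinity with $L$.

For $K=\{0\}\times E$, fix $\theta\in\cD_\R(]0,\infty[)$ equal to $1$ on
$[1,2]$. Take $\varphi$ as in the definition of $\capa E$ and put
$$ g(\vx):=2\theta(|\vx|)\,\varphi(\vx/|\vx|),\qquad
   u:=(2\pi)^{-\frac32}\omega^{\frac12}\hat g . $$
Then $\phi_{iu}(0,\cdot)=g$, which is at least $2$ on $[1,2]E$. Since
$\capa E=0$, the norm $\|\omega^{1/2}u\|=(2\pi)^{-3/2}\|\nabla g\|$ can be
made arbitrarily small. Restricting $u$ to $L^{-1}\le\omega\le L$ does not
increase this norm, and for large $L$ it changes $\phi_{iu}$ by less than
$1$ everywhere. \Bix

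\begin{lem}\label{soft}
Let $A,b>0$, let $w$ be an unbounded profile, and let $K$ be a nonempty set
as in Part~2 of Lemma~\ref{cover}. Then the families
$$ \{\cS(a,\nu,w)\mid|a|\le A,\ \nu\mbox{ spacelike}\},\qquad
   \{\cS(a,\nu,b)\mid|a|\le A,\ \nu\in K\} $$
are soft. The first one has rotation invariant probes.
\end{lem}
Proof: Let $u$ cover $[-1,1]\times S^2$ or $K$, respectively. By
compactness, there is $\eta>0$ such that $\phi_{iu}>1$ on $B(s\nu,\eta)$ for
all $s\in[1,2]$ and all $\nu$ in question. Given $\delta$, we take as probe
$$ u_R(\vk):=\lambda R^2u(R\vk),\qquad
   \lambda:=\delta/\|\omega^{\frac12}u\| . $$
It satisfies $\|\omega^{1/2}u_R\|=\delta$ and
$\phi_{iu_R}(x)=\lambda R^{-1/2}\phi_{iu}(x/R)$. For large $R$ it is
supported in $\{0<\omega<\delta\}$. Define $F$ by (\ref{F}), where in the
case of funnels we put $b:=\min(w(R),R^{1/2})$. In both cases,
$A+b\le\eta R$ for large $R$, and then (\ref{pair}) yields
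$\re\langle u_R,f_F\rangle\ge\lambda R^{-1/2}$. By Lemma~\ref{noise}, the
vectors $f_\cS:=f_F/\re\langle u_R,f_F\rangle$ satisfy
$$ \|f_\cS\|_{1/2}^2\le\frac C{\lambda^2}\big(b^{-1}+b^{-\frac12}\big),
   \qquad\|\omega^{-\frac12}f_\cS\|^2\le\frac{CR}{\lambda^2b}, $$
uniformly in $a$ and $\nu$. It remains to make the first bound smaller than
$\delta^2$. For funnels we fix $u$ and take $R$, hence $b$, large. For
strings we first choose $u$ such that $\lambda$ is large, and then $R$. \Bix

We can now give the\\
Proof of Prop.~\ref{thm}: Replacing $w(s)$ by $\min(w(s),\sqrt{1+s})$, we
may assume $w(s)=o(s)$. A spacelike cone with apex $a$ contains the balls
$B(a+s\nu,cs)$, $s>0$, for some $\nu$ and some $c>0$. It thus contains
$\cS(a+s_0\nu,\nu,w)$ for large $s_0$, and cones need no separate treatment.
Let $\cF$ be the union of the families of Lemma~\ref{soft}, where $A$ and
$b^{-1}$ run through $\N$ and $K$ runs through the sets which make up $\cN$.
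Every region of Part~3 contains a member of $\cF$, so it suffices to
consider $\cS\in\cF$. Choose $T$ according to Lemma~\ref{adapt}. Parts~1
and~2 then hold by Prop.~\ref{infra} and Lemma~\ref{distinct}.

Let $f_n\in\cL(\cS)$ be the vectors of Lemma~\ref{adapt}. By (\ref{act}),
both series
$$ \psi_\cS:=\sum_nf_n,\qquad
   y_\cS:=\sum_nT(\xi_n-f_n)=\sum_n\tfrac1ne_{n1}+\sum_n(e_{n2}-Tf_n) $$
converge in $\cK$. The map $\gamma_\cS:=\Ad W(q_\gamma\psi_\cS)$, taken in
the vacuum representation, multiplies each Weyl operator by a phase. It
therefore leaves every $\dA(\cO)$ invariant, and by locality it is trivial
on $\dA(\cS')$. As $T$ is symplectic,
$$ \im\langle y_\cS,Tf\rangle=\sum_n\im\langle\xi_n-f_n,f\rangle
   =\im\langle\xi-\psi_\cS,f\rangle,\qquad f\in\cL . $$
Inserting this into (\ref{split}), we obtain
$$ l_\gamma(f)=-\im\langle q_\gamma\psi_\cS,f\rangle
               -\im\langle q_\gamma y_\cS+T\gamma^0,Tf\rangle . $$
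This means that
$$ \pi_T\circ\gamma=\Ad W(q_\gamma y_\cS+T\gamma^0)\circ\pi_T\circ\gamma_\cS
$$
on the Weyl operators, and by local normality on $\dA$. Part~3 and the first
half of Part~4 follow. For two regions, an intertwiner is given by
$W(q_\gamma(y_{\cS_1}-y_{\cS_2}))$. The vectors $\xi_n$ cancel in
$y_{\cS_1}-y_{\cS_2}$, which therefore lies in the closure of
$T\cL(\cS_1)+T\cL(\cS_2)$. So the intertwiner is a strong limit of operators
from $\pi_T(\dA(\cS_1\cup\cS_2))$. \Bix

\section{The limits of localisability}
We finally show that Prop.~\ref{thm} extends neither to bounded profiles nor
to sets of positive capacity. In this section, $T$ is an arbitrary
background in the sense of the Introduction.

\begin{prop}\label{sharp}
Let $\gamma\in\cL_\Gamma$ satisfy $\pi_T\circ\gamma\not\cong\pi_T$, and let
$E\subset S^2$ be compact with $\capa E>0$. Then there is $\vn\in E$ such
that $\gamma$ is not localisable in any string with direction $(0,\vn)$.
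\end{prop}

The reason is that a wave of finite energy is square integrable along most
strings. The following lemma makes this precise; it is in the spirit of
Beurling's theorem on exceptional radii \cite{Beu}. A {\em cutoff along}
$\vn$ is a real smooth function on $\R^3$ which is constant in the direction
$\vn$ and has compact support in the transverse variables. We use the
Sobolev norms $\|g\|_{H^s}^2:=\int d^3k\,(1+\omega)^{2s}|\hat g|^2$.

\begin{lem}\label{rays}\quad
\begin{enumerate}
\item For each cutoff $\chi$ there is a constant $C$ such that
 $\|\chi g\|_{H^{1/2}}\le C\|\omega^{1/2}\hat g\|$ for all Schwartz
 functions $g$.
\item Let $\capa E>0$, and let $\hat g_j$, $j\in\N$, be functions with
 $\sum_j\int d^3k\,\frac{\omega^2}{1+\omega}|\hat g_j|^2<\infty$. Then there
 is $\vn\in E$ such that $\sum_j\|\chi g_j\|_{H^{1/2}}^2<\infty$ for all
 cutoffs $\chi$ along $\vn$.
\end{enumerate}
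\end{lem}
Proof: Multiplication by $\chi$ is bounded on $H^0$ and $H^1$, hence on
$H^{1/2}$. This takes care of the momenta $\omega>1$ in both parts, so we
may assume all Fourier transforms to be supported in $\omega\le1$. They are
then integrable. The functions are thus smooth, have bounded derivatives and
vanish at infinity. Because of
$$ \|\chi g\|_{H^{1/2}}\le\|\chi g\|_{H^1}
   \le C\big(\|g\|_{L^2(\supp\chi)}+\|\nabla g\|\big), $$
only the $L^2$-norms on $\supp\chi$ have to be estimated. On any line
parallel to $\vn$, Plancherel's theorem and the Schwarz inequality give
$$ \int ds\,|g(\vy+s\vn)|^2
   \le\int dk_\parallel\Big(\int d^2k_\perp|\hat g|\Big)^2
   \le\|\omega^{\frac12}\hat g\|^2
      \int_{|k_\perp|\le1}\frac{d^2k_\perp}{|k_\perp|}, $$
which proves Part~1.

For Part~2, put $d\mu(\vy):=(1+|\vy|)^{-4}d^3y$ and consider the increasing
sequence of smooth functions on $S^2$ given by
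$$ \varphi_N(\vn):=\Big(1+\sum_{j\le N}\int d\mu(\vy)\int_{-N}^Nds\,
   |g_j(\vy+s\vn)|^2\Big)^{\frac12}. $$
By the Schwarz inequality,
$|\nabla\varphi_N(\vn)|^2\le\sum_j\int d\mu\int ds\,s^2
|\nabla g_j(\vy+s\vn)|^2$. Polar coordinates around $\vy$ and Hardy's
inequality therefore yield
\begin{align*}
 \int_{S^2}(\varphi_N^2+|\nabla\varphi_N|^2)
 &\le4\pi+2\sum_j\int d\mu(\vy)\int d^3x\,
   \Big(\frac{|g_j(\vx)|^2}{|\vx-\vy|^2}+|\nabla g_j(\vx)|^2\Big)\\
 &\le4\pi+10\,\mu(\R^3)\sum_j\|\nabla g_j\|^2 .
\end{align*}
This bound is finite and independent of $N$. If $\varphi_N$ tended to
infinity at every point of $E$, it would do so uniformly by monotonicity and
compactness. The functions $\varphi_N/\min_E\varphi_N$ would then show that
$\capa E=0$. Hence $\varphi_N(\vn)$ stays bounded for some $\vn\in E$, i.e.,
$$ \sum_j\int d^3x\,|g_j(\vx)|^2\int_\R ds\,(1+|\vx-s\vn|)^{-4}<\infty . $$
The inner integral has a positive lower bound on the support of any cutoff
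along $\vn$. \Bix

\noindent
Proof of Prop.~\ref{sharp}: We first bound $T$ from below. For
$f=[h,g]\in\cL$, put $f':=i\frac\omega{1+\omega}f$. Then
$\|f'\|_1^2=\im\langle f,f'\rangle=\im\langle Tf,Tf'\rangle
\le C\|Tf\|\,\|f'\|_1$, and hence
\begin{equation}\label{lower}
 \|h\|_{H^{-1/2}}^2+\int d^3k\,\frac{\omega^2}{1+\omega}|\hat g|^2
 =\|f'\|_1^2\le C^2\|Tf\|^2 .
\end{equation}
By Lemma~\ref{crit} there are $f_j=[h_j,g_j]\in\cL$ with $l_\gamma(f_j)=1$
and $\|Tf_j\|\le2^{-j}$. Take the functions $z_i$ from (\ref{fe}), add
$z_0:=\gamma$, and define $G_i$ by $\hat G_i:=\omega^{-1/2}z_i$. By
(\ref{fe}) and (\ref{lower}), Part~2 of Lemma~\ref{rays} applies to the
collection of all $g_j$ and all $G_i$. Let $\vn\in E$ be the resulting
direction, and let $\chi$ be any cutoff along $\vn$.

Then $\|[0,\chi g_j]\|_1=\|\chi g_j\|_{H^{1/2}}\to0$. Moreover,
$\langle z_i,[\chi h_j,0]\rangle=\int d^3x\,\chi\overline{G_i}\,h_j$.
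Together with the dual form of Part~1 of Lemma~\ref{rays}, this gives
$$ \|[\chi h_j,0]\|^2+\sum_{i\ge0}|\langle z_i,[\chi h_j,0]\rangle|^2
   \le\Big(C+\sum_{i\ge0}\|\chi G_i\|_{H^{1/2}}^2\Big)
      \|h_j\|_{H^{-1/2}}^2 , $$
which tends to $0$ by (\ref{lower}). In view of (\ref{fe}), the vectors
$f_j^\chi:=[\chi h_j,\chi g_j]$ thus satisfy $Tf_j^\chi\to0$ and
$l_\gamma(f_j^\chi)\to0$.

Now let $\cS$ be a string with direction $(0,\vn)$. On $\cS$, both $|t|$ and
the distance of $\vx$ from the line $\R\vn$ are bounded by some $A$. Choose
$\chi=1$ up to the distance $2A+1$ from this line. Then
$f_j-f_j^\chi\in\cL(\cS')$, while
$$ T(f_j-f_j^\chi)\to0,\qquad l_\gamma(f_j-f_j^\chi)\to1 . $$
By Lemma~\ref{crit}, $\gamma$ is not localisable in $\cS$. \Bix

\section{Conclusions}
In the present model, the full BF criterion can be met by a suitable choice
of infravacuum, although not by a KPR-like one. Propositions~\ref{thm}
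and~\ref{sharp} also determine how far the localisation can be pushed by
pure quasifree backgrounds of finite energy which keep the charges distinct.
Since $\capa S^2>0$, localisation in all tubes of a given profile can be
achieved iff the profile is unbounded. Localisation in all strings with
directions in a compact set $\{0\}\times E$ can be achieved iff $\capa E=0$.
Localisation in a double cone is never possible, because a double cone is
contained in strings of every direction.

The localisation is due to correlations in the background. The automorphisms
$\gamma_\cS$ are unitarily implemented in the vacuum representation, and
they carry a charge only in front of $T$. This resembles the situation in
two-dimensional spin systems, where nontrivial cone-localised sectors
require long-range entanglement of the reference state \cite{NO}.

Two questions are not settled here. Part~4 of Prop.~\ref{thm} provides
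localised automorphisms and charge transporters for the sectors at hand, but
we have not established Haag duality for spacelike cones in $\pi_T$. It
would be needed to treat all sectors localised in front of $T$ along the
lines of \cite{BF82}. Furthermore, the proof of Prop.~\ref{sharp} uses the
quasifree form of the background and the bound (\ref{fe}). We do not know
whether more general representations with positive energy admit string
localisation in all directions.

\end{document}
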